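\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\E{\mathcal{E}}
\def\I{\mathcal{I}}
\def\DD{\mathcal{H}}
\def\Prob{\mathbb{P}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\title{Image representations characterize controllable\\ convolution behaviors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A behavior is a closed shift-invariant subspace of $C^\infty(\R)^q$. A behavior defined by differential equations, possibly with commensurate delays, is controllable if and only if it is the image of a convolution operator. For noncommensurate delays and for general convolution equations, the Smith form behind this result is unavailable, and the equivalence was known only for special classes. We prove it for every behavior. We first show that every behavior is the solution set of at most $q+1$ convolution equations, which answers a question of Bourl\`es and Oberst. We then show that the controllable behaviors are exactly the images of idempotent matrices of compactly supported distributions. In terms of the equations, controllability amounts to a constant rank condition together with the invertibility of one determinantal ideal. For delay-differential equations with arbitrary delays, we deduce that controllability is equivalent to flatness and to an explicit estimate on the reduced minors. Finally, we characterize the rectangular systems of convolution operators on the line that have closed range, extending Ehrenpreis' theorem on a single equation.
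\end{abstract}

\section{Introduction}

In the behavioral theory of Willems \cite{PW1998,Willems1991}, a linear system is identified with the set of its trajectories. It is called controllable if the past of any trajectory can be joined to the future of any other. For linear differential equations with constant coefficients, three properties are equivalent: the system is controllable; its polynomial matrix has the same rank at every complex point (spectral controllability); and its trajectories are the image of an operator acting on free functions (an image representation). Gluesing-Luerssen \cite{GL1997} and Rocha and Willems \cite{RW1997} extended the rank test to commensurate delays. In that setting the whole equivalence survives, because the relevant ring of operators is an elementary divisor domain \cite{GL1997,GL2002}. Noncommensurate delays and general convolution equations were studied by Habets \cite{Habets1999} and by Vettori and Zampieri \cite{VZ2000,VZ2001,VZ2002}; see \cite{GVZ2001} for a survey. An example in \cite{VZ2000} shows that, with two noncommensurate delays, spectral controllability no longer implies an image representation. Positive results were obtained for particular classes, including systems in state space form \cite{VZ2000} and pseudorational systems \cite{YW2008}.

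This leaves two basic problems. The first concerns controllability in the sense of Willems. An image representation implies it by a cut-off argument, but to our knowledge the converse has remained open in general, as has the search for a test to replace the rank condition. The second concerns the definition of a system. Taking closures of images, or of projections that eliminate variables, produces closed shift-invariant spaces that come with no finite set of equations. Bourl\`es and Oberst \cite{BO2016} call such spaces generalized behaviors. They proved that many of them, including all the autonomous ones, can be described by finitely many convolution equations, and they left the general case open. The scalar case goes back to Schwartz \cite{Schwartz1947}.

The goal of this paper is to solve both problems. We work over the ring $\A$ of compactly supported distributions, using determinantal ideals in place of the Smith form. The main analytic step shows that controllability provides compactly supported trajectories with uniform bounds, and that finitely many random combinations of them satisfy the hypothesis of H\"ormander's corona theorem. Our main results are the following.
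\begin{itemize}
\item Theorem \ref{thm:kernel} answers the question of Bourl\`es and Oberst. Every closed shift-invariant subspace of $C^\infty(\R)^q$ is defined by $\rho+1$ convolution equations, where $\rho\leq q$ is the rank of its annihilator. This number is optimal for every $\rho\geq1$.
\item Theorem \ref{thm:main} states that such a subspace is controllable if and only if it has an image representation, which can then be chosen to be idempotent. It also gives the test: the rank must be constant, and the ideal of maximal minors of a maximal set of independent equations must be invertible. The equations may be dependent, and no assumption is made on their minors.
\item Theorem \ref{thm:delay} treats delay-differential equations with arbitrary delays. Here the test becomes a lower bound on explicit functions. Every controllable system is flat and has an image representation involving only derivatives and point delays. Flatness can fail for general convolution equations (Example \ref{ex:notflat}).
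\item Theorem \ref{thm:closed} characterizes the matrices over $\A$, of any size and rank, that have closed range on smooth functions. The $1\times1$ case is due to Ehrenpreis \cite{Ehrenpreis1960}. The result gives a criterion for the elimination of latent variables, a problem partially solved in \cite{VZ2001}.
\end{itemize}
Section \ref{sec:prel} fixes the notation and states the classical theorems that we use. Section \ref{sec:tools} develops the algebraic and probabilistic tools. The main results, with examples, are in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prel}

Let $\E=C^\infty(\R,\C)$ with its Fr\'echet topology, and let $\A$ be the convolution ring of compactly supported distributions on $\R$. We identify $a\in\A$ with its Laplace transform $a(z)=\langle a,e^{-zt}\rangle$, and we write $\widehat a$ for the transform when $a$ is also being used as a function of time. Set
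\[ \omega(s)=(2+|s|)\,e^{|\operatorname{Re}s|},\qquad s\in\C, \]
and note that $\omega(s')\leq5\omega(s)$ if $|s-s'|\leq1$. By the Paley--Wiener--Schwartz Theorem, $\A$ is the ring of entire functions that are $O(\omega^n)$ for some $n$, and a function that is $O(\omega^n)$ corresponds to a distribution supported in $[-n,n]$. Thus $\A$ is an integral domain, and its field of fractions $\K$ consists of meromorphic functions. Moreover, $\A$ is closed under $d/dz$, and $a/(z-s)\in\A$ whenever $a\in\A$ and $a(s)=0$.

A matrix $M\in\A^{q\times\ell}$ defines a continuous map $w\mapsto M*w$ from $\E^\ell$ to $\E^q$, whose kernel and image are denoted by $\ker M$ and $\im M$. For $v\in\C^\ell$ we have $M*(e^{st}v)=e^{st}M(s)v$. The rank of $M$ is its rank over $\K$. The determinantal ideal $\I_k(M)\subseteq\A$ is generated by the $k\times k$ minors of $M$, with $\I_0(M)=\A$, and $\Lambda^kM$ is the compound matrix of these minors. A nonzero ideal $J$ is \emph{invertible} if $J\cdot J^{-1}=\A$, where $J^{-1}=\{c\in\K\mid cJ\subseteq\A\}$.

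\begin{definition}
A \emph{behavior} is a closed linear subspace $\B\subseteq\E^q$ that is invariant under all shifts. An equality $\B=\ker R$ (resp. $\B=\im M$), with a matrix over $\A$, is a \emph{kernel} (resp. \emph{image}) \emph{representation}. The behavior is \emph{controllable} if, for all $w_1,w_2\in\B$, there exist $T\geq0$ and $w\in\B$ such that $w(t)=w_1(t)$ for $t\leq0$ and $w(t)=w_2(t-T)$ for $t\geq T$.
\end{definition}

Our behaviors are the generalized behaviors of \cite{BO2016}. Every continuous functional on $\E^q$ has the form $w\mapsto(x*w)(0)$ for a unique $x\in\A^{1\times q}$. Hence, by the Hahn--Banach Theorem and shift invariance, a behavior $\B$ is the set of all functions annihilated by the $\A$-module
\[ \B^\perp=\{x\in\A^{1\times q}\mid x*w=0\ \text{for all }w\in\B\}. \]

We need the following classical results.

\begin{theorem}[Schwartz \cite{Schwartz1947}]\label{thm:schwartz}
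Every nonzero behavior in $\E$ contains an exponential $e^{st}$. In particular, if $g\in\E$ is annihilated by a family of elements of $\A$ with no common zero in $\C$, then $g=0$.
\end{theorem}

\begin{theorem}[H\"ormander \cite{Hormander1967}; see also \cite{MSS2011}]\label{thm:corona}
Elements $f_1,\dots,f_k\in\A$ generate the ideal $\A$ if and only if there exist $c,n>0$ such that $\sum_j|f_j(s)|\geq c\,\omega(s)^{-n}$ for all $s\in\C$.
\end{theorem}

An element $a\in\A$ is \emph{slowly decreasing} if, for some $c>0$ and all $\xi\in\R$, the maximum of $|a|$ on the disc $|s-i\xi|\leq c\log(2+|\xi|)$ is at least $(c+|\xi|)^{-c}$.

\begin{theorem}[Ehrenpreis \cite{Ehrenpreis1960}; see also {\cite[Sections 16.3 and 16.5]{HormanderII}}]\label{thm:ehrenpreis}
For $0\neq a\in\A$, the following are equivalent: $a$ is slowly decreasing; $a*\E=\E$; every entire function $\varphi$ with $a\varphi\in\A$ belongs to $\A$. These conditions hold for every nonzero exponential polynomial $\sum_jp_j(z)e^{-h_jz}$, where $p_j\in\C[z]$ and $h_j\in\R$.
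\end{theorem}

\begin{lemma}\label{lem:entire}
\begin{enumerate}
\item An entire function in $\K$ that grows at most polynomially on the imaginary axis belongs to $\A$.
\item No element of $\A$ has zero set exactly $\{2\pi ik\mid k=1,2,\dots\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
An entire quotient of functions of exponential type has exponential type, so item 1 follows from the Phragm\'en--Lindel\"of principle. By Lindel\"of's Theorem \cite[Section 2.10]{Boas1954}, the sums $\sum_{0<|\lambda|\leq r}1/\lambda$ over the zeros of a nonzero function of exponential type are bounded in $r$. This gives item 2.
\end{proof}

\section{Localizations, split subspaces, and random matrices}\label{sec:tools}

For $s\in\C$, let $\A_s$ be the ring of elements of $\K$ that are holomorphic at $s$. Every nonzero element of $\K$ has the form $(z-s)^ka/b$, with $k\in\mathbb Z$, $a,b\in\A$ and $a(s)b(s)\neq0$. Therefore $\A_s$ is the localization of $\A$ at the maximal ideal $\langle z-s\rangle$, and it is a discrete valuation ring with residue field $\C$. For a submodule $U\subseteq\A^{1\times q}$, we write $U_s$ for its $\A_s$-span. Over a Pr\"ufer domain, a statement on determinantal ideals can be checked over the valuation rings at all the maximal ideals, as in \cite{Noferini2026}. Here the ideals $\langle z-s\rangle$ are not all the maximal ideals (see Example \ref{ex:liouville}), and Theorem \ref{thm:schwartz} supplies the passage from local to global.

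\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $U\subseteq\A^{1\times q}$ be a submodule, and let $x\in\A^{1\times q}$ belong to $U_s$ for every $s\in\C$. Then $x$ annihilates every $w\in\E^q$ that is annihilated by $U$.
\item If $R\in\A^{p\times q}$ and $\rank R(s)=q$ for every $s\in\C$, then $\ker R=\{0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $\{a\in\A\mid ax\in U\}$ has no common zero and annihilates $x*w$, so item 1 follows from Theorem \ref{thm:schwartz}. For item 2, let $U$ be the row module of $R$. For each $s$, some $q\times q$ submatrix of $R$ is invertible over $\A_s$. Hence item 1 applies to each row of the identity matrix.
\end{proof}

\begin{definition}
A subspace $V\subseteq\K^q$ is \emph{split} if $V=P\K^q$ for an idempotent matrix $P\in\A^{q\times q}$. Split spaces of row vectors are defined by transposition.
\end{definition}

Replacing $P$ by $I-P$ shows that $V$ is split if and only if the space of rows annihilating $V$ is split. Also, an idempotent $P\in\A^{q\times q}$ satisfies $\rank P(s)=\operatorname{tr}P(s)=\rank P$ for all $s$. To construct idempotents we use sums of adjugates, a standard device for generalized inverses \cite{Rao1983} and right inverses \cite[Proposition 4.2]{Noferini2026}.

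\begin{lemma}\label{lem:adjugate}
Let $M\in\A^{q\times\ell}$ have rank $r\geq1$ and column space $V\subseteq\K^q$. For every $r\times r$ minor $\mu$ of $M$ there exists $X_\mu\in\A^{\ell\times q}$ such that $MX_\mu$ has entries in $\I_r(M)$ and $MX_\mu v=\mu v$ for all $v\in V$.
\end{lemma}
\begin{proof}
If $\mu=0$, take $X_\mu=0$. Otherwise write $\mu=\det(S_1MS_2)$, where $S_1$ selects $r$ rows and $S_2$ selects $r$ columns, and set $X_\mu=S_2\adj(S_1MS_2)S_1$. By Cramer's rule, each entry of $MX_\mu$ is zero or, up to sign, an $r\times r$ minor of $M$. The columns of $MS_2$ are a basis of $V$, and $MX_\mu MS_2=\mu MS_2$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $M\in\A^{q\times\ell}$ have rank $r$ and column space $V$. If $\I_r(M)$ is invertible, then $V$ is split. If $\ell=r$, the converse also holds.
\end{proposition}
\begin{proof}
We may assume $r\geq1$. If $\I_r(M)$ is invertible, write $1=\sum_\mu c_\mu\mu$, where $\mu$ runs over the $r\times r$ minors and $c_\mu\in\I_r(M)^{-1}$. By Lemma \ref{lem:adjugate}, the matrix $P=\sum_\mu c_\mu MX_\mu$ has entries in $\A$, has columns in $V$, and fixes $V$ pointwise. Hence it is an idempotent with column space $V$.

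Conversely, let $\ell=r$ and let $P$ be such an idempotent. Then $\Lambda^rP$ is an idempotent of rank one whose column space is spanned by the vector $y=\Lambda^rM$. Thus $\Lambda^rP=yc$ for a row $c$ over $\K$. The entries of $c$ belong to $\I_r(M)^{-1}$, because $yc$ has entries in $\A$. Finally, $cy=\operatorname{tr}\Lambda^rP=1$.
\end{proof}

We now give a way to verify the estimate in Theorem \ref{thm:corona} by a random choice. We denote by $\sigma_k$ the $k$-th largest singular value. A \emph{standard Gaussian} matrix has independent complex entries with density $\pi^{-1}e^{-|g|^2}$. The next lemma is the usual reduction of a smallest singular value to distances between rows; compare \cite{RV2008}.

\begin{lemma}\label{lem:gauss}
If $G$ is a standard Gaussian $k\times(k+1)$ matrix, then $\Prob(\sigma_k(G)<\varepsilon)\leq k^3\varepsilon^4$ for all $\varepsilon>0$.
\end{lemma}
\begin{proof}
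Suppose $|u^*G|<\varepsilon$ for a unit vector $u$. Some entry of $u$ has modulus at least $k^{-1/2}$, so the corresponding row of $G$ has distance less than $\sqrt k\,\varepsilon$ from the span of the other rows. Fix a row and condition on the others. The projection of this row onto a two-dimensional subspace orthogonal to the others is a standard Gaussian vector in $\C^2$. Its density is at most $\pi^{-2}$, so its norm is less than $\sqrt k\,\varepsilon$ with probability at most $k^2\varepsilon^4/2$. Summing over the rows gives the result.
\end{proof}

\begin{theorem}\label{thm:random}
Let $F$ be a random element of $\A^{q\times\ell}$, in the sense that $F(s)$ is a random matrix for each $s$, and let $1\leq k\leq\min\{q,\ell\}$. Suppose that there are constants $C,n>0$ such that
\[ \Prob\big(\sigma_k(F(s))<\varepsilon\big)\leq C\omega(s)^n\varepsilon^4\qquad\text{for all }s\in\C\text{ and }\varepsilon>0. \]
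Then $\I_k(F)=\A$ almost surely.
\end{theorem}
\begin{proof}
Put $\sigma(s)=\sigma_k(F(s))$. This function is continuous in $s$, and hence jointly measurable. For each $s$,
\[ \mathbb E\,\sigma(s)^{-3}=\int_0^\infty\Prob\big(\sigma(s)<u^{-1/3}\big)\,du\leq1+3C\omega(s)^n. \]
Since $\omega^{-3}$ is integrable on $\C$, Tonelli's Theorem shows that the area integral $\Theta=\int_\C\sigma^{-3}\omega^{-n-3}$ is finite almost surely. Fix an outcome for which it is finite.

The entries of $dF/dz$ belong to $\A$, and $\sigma_k$ is $1$-Lipschitz for the operator norm. Hence there is a function $L(s)=C_1\omega(s)^{n_1}$, with $C_1>0$, such that $|\sigma(s')-\sigma(s)|\leq L(s)|s'-s|$ whenever $|s'-s|\leq1$. Fix $s$ and $0<\delta\leq1$. Restricting the integral to the disc of center $s$ and radius $\delta$, we obtain
\[ \sigma(s)+L(s)\delta\geq\kappa(s)\delta^{2/3},\qquad\text{where}\quad\kappa(s)=\left(\frac{\pi}{\Theta\,(5\omega(s))^{n+3}}\right)^{1/3}. \]
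Choose $\delta=\min\{1,(\kappa(s)/(2L(s)))^3\}$. Then $L(s)\delta\leq\frac12\kappa(s)\delta^{2/3}$, and therefore
\[ \sigma(s)\geq\min\left\{\frac{\kappa(s)}2,\ \frac{\kappa(s)^3}{8L(s)^2}\right\}\geq c\,\omega(s)^{-n_2}, \]
with $c,n_2>0$ independent of $s$. The sum of the squared moduli of the $k\times k$ minors of $F(s)$ is the $k$-th elementary symmetric function of the squared singular values, so it is at least $\sigma(s)^{2k}$. Theorem \ref{thm:corona} now gives $\I_k(F)=\A$.
\end{proof}

A first consequence is an analogue for $\A$ of Serre's splitting theorem \cite{Serre1958}.

\begin{proposition}\label{prop:serre}
Let $P\in\A^{q\times q}$ be an idempotent of rank $r\geq1$. Then the module $P\A^q$ is isomorphic to $\A^{r-1}\oplus\Lambda^r(P\A^q)$.
\end{proposition}
\begin{proof}
Suppose $r\geq2$, and let $m=Pg$, where $g\in\C^q$ is standard Gaussian. The matrix $P(s)$ fixes an $r$-dimensional subspace pointwise, so $\sigma_2(P(s))\geq1$. By the singular value decomposition, $|m(s)|$ is at least the norm of a standard Gaussian vector in $\C^2$. Thus $\Prob(|m(s)|<\varepsilon)\leq\varepsilon^4$ by Lemma \ref{lem:gauss}. By Theorem \ref{thm:random}, we can choose $g$ so that $am=1$ for some $a\in\A^{1\times q}$. Then $P'=P-maP$ is an idempotent of rank $r-1$, and $P\A^q=\A m\oplus P'\A^q$. Repeating this step gives $P\A^q\cong\A^{r-1}\oplus N$, with $N$ projective of rank one. Taking $r$-th exterior powers shows that $N\cong\Lambda^r(P\A^q)$.
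\end{proof}

\section{The representation theorems}\label{sec:main}

\subsection{Kernel representations of arbitrary behaviors}

We begin with the question of Bourl\`es and Oberst. The point of the proof is that all the localizations of $\B^\perp$ are generated by elements obeying one common growth bound. These elements are obtained by dividing out zeros, as in the scalar theory.

\begin{theorem}\label{thm:kernel}
Let $\B\subseteq\E^q$ be a behavior, and let $\rho$ be the dimension of the $\K$-span of $\B^\perp$. Then $\B=\ker R$ for some $R\in\A^{(\rho+1)\times q}$.
\end{theorem}
\begin{proof}
If $\rho=0$, take $R=0$. Otherwise, put $U=\B^\perp$ and let $R_0\in\A^{\rho\times q}$ have linearly independent rows in $U$. Let $d$ be a nonzero $\rho\times\rho$ minor of $R_0$, and let $Z$ be its zero set, which is countable. By Cramer's rule, for every $s\in\C$,
\begin{equation}\label{eq:cramer}
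d\cdot\big(\A_s^{1\times q}\cap\K^{1\times\rho}R_0\big)\subseteq\A_s^{1\times\rho}R_0\subseteq U_s .
\end{equation}
In particular, $U_s=\A_s^{1\times\rho}R_0$ for $s\notin Z$. Since $\A_s$ is a discrete valuation ring, each $U_s$ is free of rank $\rho$, and $V_s=U_s/(z-s)U_s$ is a complex vector space of dimension $\rho$. It suffices to find $\rho+1$ elements of $U$ whose classes span $V_s$ for every $s$. Indeed, they then generate every $U_s$ by Nakayama's Lemma. By Lemma \ref{lem:local}, any function that they annihilate is annihilated by $U$, and so belongs to $\B$.

Choose $n$ such that $R_0=O(\omega^n)$, and let $X$ be the space of $x\in U$ for which $\|x\|=\sup_s|x(s)|\,\omega(s)^{-n}$ is finite. This is a Banach space. To see this, note that a Cauchy sequence $(x_j)$ has an entire limit $x=O(\omega^n)$. All these distributions are supported in $[-n,n]$, and $x_j\to x$ in the sense of distributions by Parseval's formula. Hence $x_j*w\to x*w$ pointwise for all $w\in\E^q$, so $x\in U$.

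We claim that, for $s\in Z$, the natural map $X\to V_s$ is continuous and surjective. Let $k$ be the order of $d$ at $s$. By \eqref{eq:cramer}, an element of $X$ that vanishes at $s$ to order $k+1$ belongs to $(z-s)U_s$. Thus the map depends linearly on finitely many Taylor coefficients, and it is continuous. Now let $u\in U_s$. By \eqref{eq:cramer}, $u=(z-s)^{-k}cR_0$ with $c\in\A_s^{1\times\rho}$. Let $p$ be the Taylor polynomial of $c$ at $s$ of degree less than $k$, and set
\[ x=(z-s)^{-k}pR_0. \]
Then $u-x=c'R_0$ with $c'\in\A_s^{1\times\rho}$, so $x\in U_s$. Clearly, $x\in U_{s'}$ also for $s'\neq s$. In particular, $x$ is entire. Since $(z-s)^{-k}p$ is bounded at infinity, $x=O(\omega^n)$. Lemma \ref{lem:local} gives $x\in U$, and so $x\in X$. The element $x+c'(s)R_0\in X$ has the same class as $u$ in $V_s$, which proves the claim.

By the claim, for each $s\in Z$, the $\rho$-tuples in $X^\rho$ whose classes form a basis of $V_s$ are an open dense set. By Baire's Theorem, one tuple has this property for all $s\in Z$. Let $R_1\in\A^{(\rho+1)\times q}$ have this tuple as its first $\rho$ rows and zero as its last row, and consider
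\[ R=R_1+CR_0,\qquad C\in\C^{(\rho+1)\times\rho}. \]
We show that, for almost every $C$, the rows of $R$ span every $V_s$.
\begin{itemize}
\item For a fixed $s\in Z$, the first $\rho$ rows span $V_s$ unless $C$ is a zero of a polynomial that does not vanish at $C=0$. As $Z$ is countable, these conditions exclude a null set.
\item Write $R_1=FR_0$, where $F$ is holomorphic on $\C\setminus Z$ by \eqref{eq:cramer}. For $s\notin Z$, the rows of $R$ fail to span $V_s$ only if some column of $F(s)+C$ is a linear combination of the others. That column of $C$ is then a holomorphic function of $s$, of the other columns of $C$, and of the $\rho-1$ coefficients of the combination. Hence the matrices $C$ that fail at some $s\notin Z$ lie in $\rho$ holomorphic images of manifolds of dimension $1+(\rho+1)(\rho-1)+(\rho-1)=\rho(\rho+1)-1$. These images are null sets.
\end{itemize}
This completes the proof.
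\end{proof}

\begin{example}
The number $\rho+1$ cannot be lowered for any $1\leq\rho\leq q$. Let $\B_+\subseteq\E$ consist of the $1$-periodic functions whose Fourier coefficients of index $k\leq0$ vanish, and let $\B=\B_+\times\{0\}^{\rho-1}\times\E^{q-\rho}$. Since $1-e^{-z}\in\B_+^\perp$, the span of $\B^\perp$ has dimension $\rho$. If $\B=\ker R$ with $R\in\A^{\rho\times q}$, then $R=\begin{bmatrix}R'&0\end{bmatrix}$ with $R'$ square. Testing on exponentials shows that $\det R'$ vanishes exactly at the points $2\pi ik$ with $k\geq1$. This contradicts Lemma \ref{lem:entire}.
\end{example}

\subsection{Image representations of controllable behaviors}

By Theorem \ref{thm:kernel}, the next result applies to every behavior.

\begin{theorem}[Image representation theorem]\label{thm:main}
Let $\B=\ker R\subseteq\E^q$, where $R\in\A^{p\times q}$ has rank $\rho$, and let $R_0$ be formed by any $\rho$ linearly independent rows of $R$. The following are equivalent:
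\begin{enumerate}
\item $\B$ is controllable;
\item $\rank R(s)=\rho$ for all $s\in\C$, and the ideal $\I_\rho(R_0)$ is invertible;
\item $\B=\im P$ for an idempotent $P\in\A^{q\times q}$;
\item $\B$ has an image representation.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r=q-\rho$ and $V=\{v\in\K^q\mid Rv=0\}$, so that $\dim V=r$. By Proposition \ref{prop:split}, applied to $R_0^T$, the ideal $\I_\rho(R_0)$ is invertible if and only if the row space of $R$ is split. This holds if and only if $V$ is split.
\begin{itemize}
\item[$1\Rightarrow2$] We first make the control time and the control cost uniform. For a positive integer $T$, consider the Fr\'echet space
\[ \mathcal F_T=\{(w,u)\in\B\times\B\mid u=w\text{ on }(-\infty,0],\ u=0\text{ on }[T,\infty)\}. \]
By controllability, $\B$ is the union of the images of the maps $\mathcal F_T\to\B$, $(w,u)\mapsto w$. By Baire's Theorem, one of these images is not meagre. For that $T$, the map is surjective and open \cite[Theorem 2.11]{Rudin1991}. Write $\|w\|_k=\max\{|w^{(j)}(t)|\mid j\leq k,\ |t|\leq k\}$. Then there are $k$ and $C_0$ such that every $w\in\B$ with $\|w\|_k\neq0$ belongs to a pair $(w,u)\in\mathcal F_T$ satisfying
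\begin{equation}\label{eq:cost}
\max_{j\leq2,\ 0\leq t\leq T}|u^{(j)}(t)|\leq C_0\|w\|_k .
\end{equation}

Let $H$ be the space of all $m\in H^1_0(0,T)^q$, extended by zero to $\R$, such that $R*m=0$. It is a separable Hilbert space with norm $\|m\|_H=\|m'\|_{L^2}$, and $H\subseteq\A^q\cap V$. For $s\in\C$, let $E_s:H\to\ker R(s)$ be the bounded linear map $m\mapsto\widehat m(s)$.

Given $0\neq v\in\ker R(s)$, apply \eqref{eq:cost} to $w=e^{st}v\in\B$, for which $0<\|w\|_k\leq\omega(s)^k|v|$. The function $m=su-u'$ belongs to $\B$ and vanishes outside $[0,T]$, so $m\in H$. Moreover,
\begin{equation}\label{eq:eval}
E_sm=-\int_0^T\big(e^{-st}u(t)\big)'\,dt=v,\qquad\|m\|_H\leq C\omega(s)^n|v|,
\end{equation}
where $C=C_0\sqrt T$ and $n=k+1$. Thus $E_s$ is surjective. Any $r+1$ elements of $H$ are linearly dependent over $\K$, so their values at $s$ are linearly dependent over $\C$. Therefore $\dim\ker R(s)\leq r$. The reverse inequality always holds, and hence $\rank R(s)=\rho$ for all $s$.

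It remains to show that $V$ is split, and we may assume $r\geq1$. For $v$ and $m$ as in \eqref{eq:eval}, we have $|v|^2=\langle m,E_s^*v\rangle_H\leq C\omega(s)^n|v|\,\|E_s^*v\|_H$. Hence, as operators on $\ker R(s)$,
\begin{equation}\label{eq:cov}
\Gamma_s:=E_sE_s^*\geq(C\omega(s)^n)^{-2}I .
\end{equation}
Let $(e_j)$ be an orthonormal basis of $H$. For $0\leq t\leq T$, each coordinate of $m(t)=\int_0^tm'$ is a functional on $H$ of norm at most $\sqrt T$. Hence $\sum_j|e_j(t)|^2\leq qT$, and $\sum_j\|e_j\|_{L^2}^2<\infty$. If $g_j$ are independent standard Gaussian variables, it follows that the series
\[ \mathbf m=\sum_jg_je_j \]
converges in mean square in $L^2(0,T)^q$. A subsequence of the partial sums converges almost surely, so $R*\mathbf m=0$ almost surely. Thus $\mathbf m$ is a random element of $\A^q\cap V$. For each $s$, its transform $\widehat{\mathbf m}(s)=\sum_jg_jE_se_j$ is a circularly symmetric Gaussian vector in $\ker R(s)$ with covariance $\Gamma_s$.

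Let the columns of $M\in\A^{q\times(r+1)}$ be independent copies of $\mathbf m$. In an orthonormal basis of $\ker R(s)$, the matrix $M(s)$ has the distribution of $\Gamma_s^{1/2}G$, where $G$ is a standard Gaussian $r\times(r+1)$ matrix. By \eqref{eq:cov} and Lemma \ref{lem:gauss},
\[ \Prob\big(\sigma_r(M(s))<\varepsilon\big)\leq r^3C^4\omega(s)^{4n}\varepsilon^4. \]
By Theorem \ref{thm:random}, there is an outcome for which the columns of $M$ lie in $V$ and $\I_r(M)=\A$. This matrix has column space $V$, so $V$ is split by Proposition \ref{prop:split}.

\item[$2\Rightarrow3$] Let $P$ be an idempotent over $\A$ with $P\K^q=V$. Since $RP=0$, we have $\im P\subseteq\B$. For every $s$, the column space of $P(s)$ is contained in $\ker R(s)$, and both have dimension $r$, so they coincide. Hence $\begin{bmatrix}R(s)\\P(s)\end{bmatrix}$ has rank $q$ for every $s$. If $w\in\B$, then $w-P*w$ is annihilated by both $R$ and $P$. Lemma \ref{lem:local} gives $w=P*w$.

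\item[$3\Rightarrow4$] This is immediate.

\item[$4\Rightarrow1$] Let $\B=\im M$, with $M$ supported in $[-\tau,\tau]$, and let $w_i=M*f_i$ for $i=1,2$. Put $T=2\tau+1$, and choose a smooth $f$ with $f(t)=f_1(t)$ for $t\leq\tau$ and $f(t)=f_2(t-T)$ for $t\geq T-\tau$. Then $w=M*f$ joins $w_1$ to $w_2$. \qedhere
\end{itemize}
\end{proof}

\begin{remark}
Theorem \ref{thm:main} also holds for real equations and real signals. The proof of $1\Rightarrow2$ only uses the possibility of steering to zero, which passes to the complexification. If $P$ is an idempotent whose image is the complexification, then so is the conjugate distribution $\overline P$, and hence so is the real matrix $(P+\overline P)/2$.
\end{remark}

\subsection{The case of delay-differential equations}

Let $\DD\subseteq\A$ be the ring of entire functions of the form $f/\pi$, where $f$ is an exponential polynomial as in Theorem \ref{thm:ehrenpreis} and $0\neq\pi\in\C[z]$; compare \cite{GVZ2001,Habets1999}. It contains all differential operators with constant coefficients and finitely many arbitrary point delays, as well as distributed delays such as $(1-e^{-z})/z$. Every nonzero $f/\pi\in\DD$ is surjective on $\E$, because $f$ is. Hence it is slowly decreasing.

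Let $R\in\DD^{p\times q}$ have rank $\rho\geq1$. Choose a basis $\tau_1,\dots,\tau_k$ of the additive group generated by the delays occurring in $R$. The entries of $R$ then belong to
\[ \mathcal S=\C(z)[e^{\pm\tau_1z},\dots,e^{\pm\tau_kz}], \]
which is a Laurent polynomial ring over a field, and thus a unique factorization domain. The matrix $\Lambda^\rho R$ has rank one. Dividing one of its nonzero rows by the greatest common divisor of its entries, we obtain a primitive row $y$ over $\mathcal S$, and $\Lambda^\rho R=xy$ for a column $x$ over $\mathcal S$.

Suppose now that $\rank R(s)=\rho$ for all $s$. Then $y(s)$ is finite and nonzero whenever $s$ is not one of the finitely many poles of the coefficients of $x$ and $y$. After multiplying $y$ by a rational function, we may therefore assume that its entries $y_j$ belong to $\DD$ and have no common zero. As in multidimensional systems theory \cite{Lin1988}, we call them the \emph{reduced minors} of $R$.

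\begin{definition}
A behavior $\B\subseteq\E^q$ is \emph{flat} if there are matrices $M,L$ over $\A$ such that $\B=\im M$ and $LM=I$.
\end{definition}

In this case, $w\mapsto L*w$ identifies the trajectories with arbitrary tuples of smooth functions.

\begin{theorem}\label{thm:delay}
Let $R\in\DD^{p\times q}$ have rank $\rho$, with $0<\rho<q$, and put $\B=\ker R$ and $r=q-\rho$. Let $M\in\DD^{q\times r}$ be any matrix of rank $r$ with $RM=0$. The following are equivalent:
\begin{enumerate}
\item $\B$ is controllable;
\item $\rank R(s)=\rho$ for all $s\in\C$, and there exist $c,n>0$ such that the reduced minors of $R$ satisfy $\sum_j|y_j(s)|\geq c\,\omega(s)^{-n}$ for all $s\in\C$;
\item $\B=\im M$;
\item $\B$ is flat.
\end{enumerate}
\end{theorem}

By Cramer's rule, one can always take for $M$ a matrix of exponential polynomials.

\begin{proof}
Items 3 and 4 each imply item 1 by Theorem \ref{thm:main}. Let $V$ and $R_0$ be as in that theorem and its proof.
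\begin{itemize}
\item[$1\Leftrightarrow2$] Both items imply that the rank is constant, so we assume this. The ideal $\I_\rho(R_0)$ is a nonzero $\K$-multiple of $J=\langle y_1,y_2,\dots\rangle$. Thus, by Theorem \ref{thm:main}, $\B$ is controllable if and only if $J$ is invertible. If $\varphi\in J^{-1}$, then $\varphi$ is entire, because the $y_j$ have no common zero. Since a nonzero $y_j$ is slowly decreasing, Theorem \ref{thm:ehrenpreis} gives $\varphi\in\A$. Hence $J^{-1}=\A$, and $J$ is invertible if and only if $J=\A$. We conclude by Theorem \ref{thm:corona}.

\item[$1\Rightarrow3$] By the proof of Theorem \ref{thm:main}, $\B=\im P$ for an idempotent $P$ with $P\K^q=V$. Let $\mu$ be a nonzero $r\times r$ minor of $M$. Lemma \ref{lem:adjugate} gives $\mu P=MX_\mu P$, and $\mu*\E=\E$ because $\mu\in\DD$. Therefore $\B=\im(\mu P)\subseteq\im M\subseteq\B$.

\item[$1\Rightarrow4$] Let $P$ be as above. The module $\Lambda^r(P\A^q)$ is the column module of the idempotent $\Lambda^rP$. Hence it consists of all vectors over $\A$ that are $\K$-multiples of $\Lambda^rM$. The maximal minors of $M$ are proportional, up to signs, to the complementary maximal minors of $R_0$. Thus $\Lambda^rM$ is a $\K$-multiple of a column $\widetilde y$ obtained from $y$ by reordering the entries and changing some signs. We have shown that the entries of $\widetilde y$ generate $\A$, so $\Lambda^r(P\A^q)=\A\widetilde y$ is free. By Proposition \ref{prop:serre}, $P\A^q$ is free. Let the columns of $M_1\in\A^{q\times r}$ be a basis, and write $P=M_1L$ with $L$ over $\A$. From $PM_1=M_1$ we obtain $LM_1=I$ and $\im M_1=\im P=\B$. \qedhere
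\end{itemize}
\end{proof}

Example \ref{ex:liouville} shows that the constant rank condition and the ideal $\I_\rho(R)$ do not together decide controllability. It is built on a well-known Liouville pair; see \cite{MSS2011}.

\begin{example}\label{ex:liouville}
Let $\tau=\sum_{j\geq1}10^{-j!}$, $a=(1-e^{-z})/z$ and $b=1-e^{-\tau z}$. Then $a$ and $b$ have no common zero. For $k=10^{j!}$, we have $a(2\pi ik)=0$, while $|b(2\pi ik)|\leq2\pi\operatorname{dist}(k\tau,\mathbb Z)$ decays faster than any power of $k$. Hence $\langle a,b\rangle\neq\A$. The matrices
\[ R=\begin{bmatrix}a&b\end{bmatrix},\qquad R'=\begin{bmatrix}a&-a\\b&-b\end{bmatrix} \]
both have rank one at every point, and $\I_1(R)=\I_1(R')$. Their reduced minors are $(a,b)$ and $(1,-1)$, respectively. By Theorem \ref{thm:delay}, $\ker R'$ is controllable and $\ker R$ is not.
\end{example}

Flatness, unlike the existence of an image representation, does not extend to all controllable behaviors.

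\begin{example}\label{ex:notflat}
Let $\chi\in\E$ have compact support and satisfy $\sum_{j\in\mathbb Z}\chi(t+j)=1$. The distribution $h=\chi(t)\sum_{k\geq1}e^{2\pi ikt}$ belongs to $\A$, and its transform at $2\pi ik$ is $1$ for $k\geq1$ and $0$ for $k\leq0$. Put $f=1-e^{-z}$. The function $g=h(1-h)/f$ is entire, so $g\in\A$ by Theorem \ref{thm:ehrenpreis}. The matrix
\[ P=\begin{bmatrix}1-h&f\\g&h\end{bmatrix} \]
has trace $1$ and determinant $0$, so it is idempotent. Thus $\B=\im P=\ker(I-P)$ is controllable. Suppose that $\B=\im M$ and $LM=I$. For every $s$, the matrix $M(s)$ is injective and its columns lie in the one-dimensional column space of $P(s)$. Hence $M$ is a single column, and $M(s)$ spans that space. The first entry of $M$ therefore vanishes exactly where the first row of $P$ does, that is, at the points $2\pi ik$ with $k\geq1$. This contradicts Lemma \ref{lem:entire}.
\end{example}

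\subsection{Closed range for systems of convolution equations}

By the Hahn--Banach Theorem, $\im M$ is closed if and only if the system $M*f=w$ is solvable for every $w$ satisfying the obvious compatibility conditions, namely $x*w=0$ whenever $xM=0$. In that case, the variable $f$ can be eliminated from any system $R*w=M*f$. We now determine when this happens. For $a\in\A$, define $a^\#\in\A$ by $a^\#(s)=\overline{a(-\overline s)}$, so that $aa^\#=|a|^2$ on the imaginary axis.

\begin{theorem}\label{thm:closed}
Let $M\in\A^{q\times\ell}$ have rank $r\geq1$, and let $M_0$ be formed by any $r$ linearly independent columns of $M$. Put $\Delta=\sum_\mu\mu\mu^\#$, where $\mu$ runs over the $r\times r$ minors of $M$. The following are equivalent:
\begin{enumerate}
\item $\im M$ is closed in $\E^q$;
\item $\I_r(M_0)$ is invertible and $\Delta$ is slowly decreasing.
\end{enumerate}
\end{theorem}
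\begin{proof}
Let $V$ be the column space of $M$ over $\K$.
\begin{itemize}
\item[$2\Rightarrow1$] By Proposition \ref{prop:split}, $V=P\K^q$ for an idempotent $P$ over $\A$. Lemma \ref{lem:adjugate} gives $\Delta P=M\sum_\mu\mu^\#X_\mu P$. Since $\Delta*\E=\E$, it follows that $\im P\subseteq\im M$. The reverse inclusion follows from $PM=M$. Thus $\im M=\ker(I-P)$ is closed.

\item[$1\Rightarrow2$] The space $\im M$ is a behavior with an image representation. By Theorems \ref{thm:kernel} and \ref{thm:main}, it equals $\im P$ for an idempotent $P$. A row $x$ over $\A$ annihilates this space if and only if $xM=0$, and also if and only if $xP=0$. Hence $V=P\K^q$, and $\I_r(M_0)$ is invertible by Proposition \ref{prop:split}.

The matrix $N=\begin{bmatrix}M&I-P\end{bmatrix}$ maps $\E^{\ell+q}$ onto $\E^q$, so it has rank $q$. We first show that, for a row $x\in\K^{1\times q}$,
\begin{equation}\label{eq:division}
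\text{if $x$ is entire and $xN$ has entries in $\A$, then $x$ has entries in $\A$.}
\end{equation}
Indeed, $xN\in\A_s^{1\times q}N$ for all $s$, so $xN$ annihilates $\ker N$ by Lemma \ref{lem:local}. By the Open Mapping Theorem, the functional $f\mapsto((xN)*f)(0)$ factors continuously through $N$. Thus $xN=x'N$ for some $x'\in\A^{1\times q}$, and $x=x'$.

Next, let $\varphi\in\K$ be entire, and suppose $\varphi\,\I_k(N)\subseteq\A$ for some $1\leq k\leq q$. Take any $k\times(k-1)$ submatrix of $N$. Let $x$ be the row that contains its signed maximal minors in the $k$ corresponding positions and zeros elsewhere; for $k=1$, this is a row of the identity. By Laplace expansion, the entries of $xN$ belong to $\I_k(N)$. Applying \eqref{eq:division} to $\varphi x$, we find that $\varphi\,\I_{k-1}(N)\subseteq\A$. By descending induction, $\varphi\,\I_q(N)\subseteq\A$ implies $\varphi\in\A$. Since $M$ and $I-P$ have ranks $r$ and $q-r$, every nonzero $q\times q$ minor of $N$ involves exactly $r$ columns of $M$. Hence $\I_q(N)\subseteq\I_r(M)$, and we have proved that
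\begin{equation}\label{eq:division2}
\text{if $\varphi\in\K$ is entire and $\varphi\,\I_r(M)\subseteq\A$, then $\varphi\in\A$.}
\end{equation}

Finally, let $\varphi$ be entire with $\varphi\Delta\in\A$. Since $\Delta\neq0$, we have $\varphi\in\K$. For any two $r\times r$ minors $\mu,\nu$ of $M$, the inequality $|\varphi\mu\nu|\leq|\varphi\Delta|$ holds on the imaginary axis. Thus $\varphi\mu\nu\in\A$ by Lemma \ref{lem:entire}. Applying \eqref{eq:division2} first to $\varphi\mu$ and then to $\varphi$, we obtain $\varphi\in\A$. By Theorem \ref{thm:ehrenpreis}, $\Delta$ is slowly decreasing. \qedhere
\end{itemize}
\end{proof}

If $M$ has entries in $\DD$, then so does $\Delta$, and the condition on $\Delta$ is automatic. Hence a matrix of delay-differential operators has closed range if and only if $\I_r(M_0)$ is invertible.

\begin{remark}
All our results concern one independent variable. Theorem \ref{thm:schwartz} fails on $\R^n$ for $n\geq2$ \cite{Gurevich1975}, and the proof of Theorem \ref{thm:random} uses the fact that $\C$ has real dimension two. Moreover, item 3 of Theorem \ref{thm:main} already fails for partial differential equations. For instance, the divergence-free vector fields on $\R^2$ have a potential, but they are not the image of an idempotent, because the rank of their symbol drops at the origin. We do not know whether every convolution behavior on $\R^n$ whose trajectories can be patched across separated open sets has an image representation.
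\end{remark}

\end{document}
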